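\documentclass[12pt]{amsart}
\usepackage{amssymb,mathrsfs}
\usepackage[centering,text={15cm,23cm}]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\shO}{\mathcal{O}}
\newcommand{\shW}{\mathcal{W}}
\newcommand{\shK}{\mathcal{K}}
\newcommand{\shH}{\mathcal{H}}
\newcommand{\eps}{\varepsilon}
\newcommand{\CT}{\operatorname{CT}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\ch}{\operatorname{ch}}

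\begin{document}

\title{Theta functions and the heat equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gross, Hacking and Siebert expect their theta functions to obey a heat
equation with distributional initial values on a Lagrangian fibration.
We find such an equation for del Pezzo surfaces with a smooth
anticanonical curve. The wall structure is the initial value of a
solution of the dispersionless KP equation, and the basis dual to the
theta functions consists of fundamental solutions of its linearization.

The time variable is an auxiliary modulus. We also show that the
modulus of the variety cannot play its classical role. For the
projective plane and for a family of K3 surfaces, the theta functions
are differentially transcendental in this modulus, however they are
normalized.
\end{abstract}

\maketitle
\tableofcontents

%===========================================================
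\section*{Introduction}

Classical theta functions solve a heat equation whose time variable is
the period of the abelian variety. As the variety degenerates they tend
to distributions on the Bohr--Sommerfeld fibres of a Lagrangian
fibration \cite{BMN}. The heat equation is algebraic over moduli
\cite{We}, and it is the model for Hitchin's connection \cite{Hi}.

Gross, Hacking and Siebert \cite{GHS} attach theta functions to any
consistent wall structure. Following a proposal of Tyurin \cite{Ty},
they predict in their introduction that these functions also satisfy a
heat equation with a distributional limit, and they leave its form
open. Their first example with complicated walls is $\PP^2$ with a
smooth cubic (\cite{GHS}, Example~6.2). We prove two results about this
prediction, one positive and one negative.

The positive result concerns a del Pezzo surface $Y$ of degree $d$ with
a smooth anticanonical curve $E\simeq\CC/(\ZZ+\tau\ZZ)$. The ring $A$
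of regular functions on $Y\setminus E$ has a basis consisting of $1$
and theta functions $\vartheta_\gamma$. Here $\gamma=(j,k)\in\ZZ^2$,
the number $k>0$ is the pole order along $E$, and $\vartheta_\gamma$
depends only on $k$ and $j\bmod dk$. Write $\ee(x)=\exp(2\pi ix)$ and
\[
e_\gamma=\ee\Big(\frac{\tau j^2}{2dk}+jz+ky\Big),\qquad
\delta_\gamma=\sum_{j'\equiv j\ (dk)}e_{-(j',k)}\,\delta(s-j'/k).
\]
The variables $(z,y)$ are logarithmic coordinates on the normal bundle
$N$ of $E$. The variable $s\in\RR/d\ZZ$ parametrizes the base of the
Lagrangian fibration of $E$, so $\delta_\gamma$ is supported on a
Bohr--Sommerfeld fibre for $N^k$. The wall structure is a collection of
numbers $c_\gamma$ with the same index set.

For $\sigma$ in the lower half-plane put
\[
\eps=\frac{d}{\tau-\sigma},\qquad
Z=\partial_z-s\partial_y-\eps\partial_s.
\]
In \S\ref{Subsect: Gaussians} we define a ring $\shW$ of periodic
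series in $(s,z,y)$ with an integral $\int:\shW\to\CC$. The series of
negative weight in $y$ that are annihilated by $Z$ form a subspace
$\shK_\eps$, which is finite-dimensional in each weight. Initial values
are limits for $\sigma\to-i\infty$, that is, for $\eps\to0$.

\begin{theorem}
\label{Thm: Main}
Let $(Y,E)$ be a del Pezzo surface with a smooth anticanonical curve,
marked as in \S\ref{Subsect: Charts}.
\begin{enumerate}
\item[(a)]
The dispersionless KP equation
\begin{equation}
\label{Eqn: dKP}
2h_{\eps y}+(hh_y)_y=h_{ss}
\end{equation}
has a unique solution $h(\eps)\in\shK_\eps$ whose initial value is the
wall structure $\sum_\gamma c_\gamma\delta_\gamma$.
\item[(b)]
For each $\gamma$ the linear heat equation
\begin{equation}
\label{Eqn: heat}
2\phi_{\eps y}+(h\phi)_{yy}=\phi_{ss}
\end{equation}
has a unique solution $\phi_\gamma(\eps)\in\shK_\eps$ with initial
value $\delta_\gamma$.
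\item[(c)]
For every $\eps$ there is a unique homomorphism $F:A\to\shW$ lifting
the marking and satisfying $(\partial_s+h_yZ)F=0$. The solutions
$\phi_\gamma$ are dual to the theta functions at all times:
\[
\int F(\vartheta_{\gamma'})\,\phi_\gamma=
\begin{cases}1,&\gamma'=\gamma,\\0,&\gamma'\ne\gamma.\end{cases}
\]
\end{enumerate}
\end{theorem}

In weight $-k$, equation \eqref{Eqn: heat} reads
$-4\pi ik\,\phi_\eps=\phi_{ss}$ up to terms involving $h$. Without
walls it is thus the classical heat equation, read as an equation for
the dual basis. Part~(c) determines $\vartheta_\gamma$ up to an
additive constant, and the constant is fixed by the vanishing of a
period. For general $(Y,E)$ we obtain the wall structure directly from
the pair. For $\PP^2$ we prove that it gives the theta functions of
\cite{GHS}.

The time in Theorem~\ref{Thm: Main} is not the modulus $\tau$. The
negative result explains why. Call a series \emph{differentially
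algebraic} if it satisfies a non-trivial polynomial differential
equation, and put
\[
L_M(q)=\sum_{m,n\ge1,\ M\mid m+n}\min(m,n)\,q^{mn}.
\]

\begin{theorem}
\label{Thm: Transcendence}
Consider the degeneration of $\PP^2$ over $\CC[[t]]$ from \cite{GHS},
Example~6.2, or the degeneration of K3 surfaces over $\CC[[t,t']]$ from
Construction~\ref{Constr: K3}. In each case there is a cross ratio of
structure constants for products of theta functions of degree one that
is not differentially algebraic in $t$. For $\PP^2$ it equals
\[
\chi=\bigg(\frac{6L_1(q^9)}{L_3(q)-3L_1(q^9)}\bigg)^2,\qquad q=t^3.
\]
\end{theorem}

The cross ratio is unchanged when each theta function is multiplied by
an arbitrary function of the parameters. So there is no projective
model in which the equations of the surface and the divisors of the
theta functions of degrees one and two all have differentially
algebraic coefficients. The Hesse model of $(\PP^2,E)$ has modular
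coefficients, and modular functions are differentially algebraic. Hence
the theta functions of $\PP^2$ are not algebraic over moduli, and the
lines they span are not horizontal for any algebraic connection. This
rules out a heat equation in the sense of Welters and Hitchin, even one
whose coefficients involve periods. For K3 surfaces we also record a
topological obstruction to a Hitchin connection, which does not depend
on a choice of basis (Proposition~\ref{Prop: Global}).

The closest earlier work concerns mock modularity. Arg\"uz \cite{Ar}
studies the mock modularity of log Gromov--Witten invariants of the
mirror to $\PP^2$. In the preprint \cite{qP}, generating series and
structure constants for the mirrors of $q$-Painlev\'e surfaces are
expressed through theta functions on the boundary curve. They are shown
there to have modular completions satisfying holomorphic anomaly
equations. The coefficient equations \eqref{Eqn: ODE} below are of this
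type, which is also familiar from Vafa--Witten theory \cite{AMP}. We
claim no novelty for them, nor for convergence. Theorem~\ref{Thm: Main}
adds the local equations \eqref{Eqn: dKP}, \eqref{Eqn: heat} and their
distributional initial value problems.

Several of our tools come from elsewhere. Gaussian smoothings of walls
appear in \cite{Fu}, \cite{CLM} and \cite{AP}. The operator
$\partial_s+h_yZ$ is modelled on normal forms for CR structures
\cite{Bl}. For the Lax pair of \eqref{Eqn: dKP} and its geometry, see
\cite{DMT}.

Our answer to the question of \cite{GHS} is partial. We do not find a
heat equation for K3 surfaces or in higher dimensions.
Theorem~\ref{Thm: Transcendence} does not exclude one whose
coefficients are differentially transcendental, for instance one built
from the Ricci-flat metric.

Section~\ref{Sect: Walls} describes the wall structure as a normal form
for the neighbourhood of $E$ in $Y$. Section~\ref{Sect: Heat} deforms
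this normal form and proves Theorem~\ref{Thm: Main}.
Section~\ref{Sect: Modulus} proves Theorem~\ref{Thm: Transcendence} and
is independent of Section~\ref{Sect: Heat}.

%===========================================================
\section{Periodic wall structures}
\label{Sect: Walls}

\subsection{Markings and charts}
\label{Subsect: Charts}

Put $q=\ee(\tau)$, $\xi=\ee(z)$ and $w=\ee(y)$. Let $\shO$ be the ring
of holomorphic functions of $\xi\in\CC^\times$. Elements of $w^k\shO$
have \emph{weight} $k$. Unless stated otherwise, $\gamma=(j,k)$ has
$k>0$. We call $k$ its \emph{height} and $j/k$ its \emph{slope}. The
map
\[
T(z,y)=(z+\tau,\ y+d\cdot z+d\tau/2)
\]
satisfies $T^*e_{(j,k)}=e_{(j+dk,k)}$. The sums
$\Theta_\gamma=\sum_{n\in\ZZ}e_{(j+ndk,k)}$ are classical theta
functions of level $dk$. Together with $1$ they span a graded ring, the
\emph{theta ring}.

Filter $A$ by $A_k=H^0(Y,\shO_Y(kE))$. By Kodaira vanishing
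$\gr A=\bigoplus_kH^0(E,N^k)$. A \emph{marking} of $(Y,E)$ is a choice
of $\tau$ and of an isomorphism of $\gr A$ with the theta ring.
Markings exist, since all line bundles of degree $d$ on $E$ are
translates of each other. We fix one.

A \emph{lift} of the marking is an algebra homomorphism
$\iota:A\to\shO((w^{-1}))$ such that, for $f\in A_k$, the series
$\iota(f)$ has weights at most $k$ and its term of weight $k$ is given
by the marking. Let $\Omega$ be a two-form on $Y$ with divisor $-E$.
After scaling $\Omega$, every lift satisfies
$\iota^*\Omega=\rho\,\mathrm dz\wedge\mathrm dy$ with
$\rho=1+O(w^{-1})$. The lift is a \emph{chart} if $\rho=1$.

Put $\{a,b\}=a_zb_y-a_yb_z$. Let $G$ be the group of automorphisms
$\exp\{a,\cdot\}$ with $a\in w^{-1}\shO[[w^{-1}]]$. For
$g=\exp\{a,\cdot\}$ we write $g_k$ for the term of weight $-k$ in $a$.

\begin{lemma}
\label{Lem: Linear}
For $k>0$ and $b=\sum_jb_je_{-(j,k)}\in w^{-k}\shO$ put
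$\ell_{(j,k)}(b)=\sum_nb_{j+ndk}$. Then $T^*-1$ maps $w^{-k}\shO$
bijectively onto the common kernel of the $\ell_{(j,k)}$, with
continuous inverse.
\end{lemma}

\begin{proof}
The equation $(T^*-1)a=b$ reads $a_{j-dk}-a_j=b_j$. The $a_j$ tend to
zero as $|j|\to\infty$. Hence the $\ell_{(j,k)}(b)$ must vanish, and
\[
a_j=\sum_{n\ge1}b_{j+ndk}=-\sum_{n\le0}b_{j+ndk}.
\]
Conversely, use the first formula for $j\ge0$ and the second for $j<0$.
The Laurent coefficient of $\xi^{-j}$ in $a$ is then a sum of Laurent
coefficients of $\xi^{-j'}$ in $b$, with $|j'|\ge|j|$, multiplied by
the non-negative powers $q^{(j'^2-j^2)/2dk}$. This gives convergence
and continuity.
\end{proof}

\begin{lemma}
\label{Lem: Charts}
Charts exist, and $G$ acts simply transitively on them. A lift with
$T^*\iota=M\iota$ for some $M\in G$ is a chart.
\end{lemma}

\begin{proof}
Let $u$ be the element $1\in A_1$ of the Rees algebra
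$R=\bigoplus_kA_k$. The morphism $u:\operatorname{Spec}R\to\mathbb A^1$
is smooth away from the vertex. Setting $w=1$ in the marking gives a
homomorphism $R/(u)\to\shO$. The corresponding morphism avoids the
vertex because the $\Theta_\gamma$ generate the unit ideal. By
smoothness it extends to $R\to\shO[[w^{-1}]]$ with $u\mapsto w^{-1}$.
Multiplying by $w^k$ on $A_k$ gives a lift. The substitution inverse to
$y\mapsto y+\partial_y^{-1}(\rho-1)$ turns it into a chart.

At the first order where two lifts differ, they differ by a derivation
$a\partial_z+b\partial_y$ of negative weight. For two charts this
derivation is divergence free. It is then Hamiltonian, because
$\partial_y$ is invertible in negative weights. Induction on the order
proves the statement about $G$.

Finally, $T^*\iota=M\iota$ implies $T^*\rho=M\rho$. So the leading term
of $\rho-1$ is $T$-invariant, and it vanishes by
Lemma~\ref{Lem: Linear}.
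\end{proof}

\subsection{The wall structure of a marked pair}

\begin{definition}
A \emph{periodic wall structure} is a collection of numbers $c_\gamma$
with $c_{(j+dk,k)}=c_{(j,k)}$. Crossing the wall of slope $r\in\QQ$ is
the automorphism
\[
\theta_r=\exp\Big\{\sum_{j/k=r}c_\gamma e_{-\gamma},\ \cdot\ \Big\}\in G.
\]
A \emph{realization} on $(Y,E)$ is a family of lifts $\iota_s$, for $s$
irrational, such that $\iota_{s+d}=T^*\iota_s$, and such that for
$s<s'$ one obtains $\iota_{s'}$ from $\iota_s$ by applying the
$\theta_r$ with $s<r<s'$ in increasing order.
\end{definition}

Modulo any power of $w^{-1}$ this ordered product is finite. If
$\gamma=(j,k)$ is primitive of slope $r$, then $\theta_r$ multiplies
$\xi^{j'}w^{k'}$ by $f_r^{jk'-kj'}$, where
$\log f_r=4\pi^2\sum_llc_{l\gamma}e_{-l\gamma}$. So this is wall
crossing in the usual sense, for outgoing rays in the upper half-plane.

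\begin{proposition}
\label{Prop: Sharp}
There is exactly one periodic wall structure with a realization on
$(Y,E)$, and the realization is unique.
\end{proposition}

\begin{proof}
Fix an irrational $s_0$ and a chart $\iota^0$. Write
$T^*\iota^0=M^0\iota^0$ with $M^0\in G$. Let $M(c)$ be the ordered
product of the $\theta_r$ for $s_0<r<s_0+d$. By
Lemma~\ref{Lem: Charts}, a realization amounts to a chart
$\iota_{s_0}=g\iota^0$ with
\begin{equation}
\label{Eqn: conjugacy}
T^*g(T^*)^{-1}M^0=M(c)\,g.
\end{equation}
In weight $-k$ this equation has the form
\begin{equation}
\label{Eqn: order k}
(T^*-1)g_k-m_k(c)=b_k,\qquad
m_k(c)=\sum_{s_0<j/k<s_0+d}c_{(j,k)}e_{-(j,k)}.
\end{equation}
Here $b_k$ depends only on $M^0$, on $g_1,\ldots,g_{k-1}$ and on the
$c_\gamma$ of height less than $k$. Since
$\ell_\gamma(m_k(c))=c_\gamma$, Lemma~\ref{Lem: Linear} determines the
$c_\gamma$ of height $k$ and then $g_k$.
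\end{proof}

For $f\in A$ let $\Lambda_\gamma(f)$ be the coefficient of $e_\gamma$
in $\iota_s(f)$, for $s$ close to $j/k$. It is the same on both sides
of $j/k$, because $\theta_{j/k}$ does not change this coefficient. Let
$\Lambda_0(f)$ be the constant term of $\iota_s(f)$. This is a period
of $f\Omega$ and is independent of $s$. These functionals are
triangular with respect to the filtration of $A$.

\begin{definition}
The \emph{theta functions} of the marked pair are the elements $1$ and
$\vartheta_\gamma$ of the basis of $A$ dual to $\Lambda_0$ and the
$\Lambda_\gamma$.
\end{definition}

\subsection{The projective plane}
\label{Subsect: P2}

We compare this with \cite{GHS}, Example~6.2. There $B$ is the triangle
with vertices $v_1=(-1,-1)$, $v_2=(-1,2)$, $v_3=(2,-1)$, subdivided
along the rays $\rho_i=\RR_{\ge0}v_i$. The piecewise linear function
$\varphi$ has $\varphi(v_i)=1$. Write $x^m$ for the monomial with
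exponent $m\in\ZZ^2$. The wall structure is obtained from
$(\rho_i,1+tx^{v_i})$ by adding outgoing rays according to the
Kontsevich--Soibelman lemma. It defines a family over $\CC[[t]]$ with
generic fibre $(\PP^2,\shO(3))$. The theta function $\vartheta_o$ of
the origin cuts out a smooth cubic $E$.

All walls pass through the origin, so broken lines on the cone over $B$
correspond to broken lines in the plane. Thus the theta function of
degree $n$ at $p/n$ is $\vartheta_o^n\vartheta^B_p$, where
$\vartheta^B_p$ is the sum over planar broken lines with initial
monomial $t^{\varphi(p)}x^p$. The $\vartheta^B_p$ with
$\varphi(p)\le k$ form a basis of $A_k$.

\begin{construction}
\label{Constr: Straight}
\emph{(Straightening the boundary.)}
On the universal cover of $\RR^2\setminus\{0\}$ let $C_i$, $i\in\ZZ$,
be the successive cones spanned by $v_{i+1}$ and $v_{i+2}$, with
indices modulo $3$. Use coordinates $(j,k)$ on $C_i$ in which these
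vectors are $(3i,1)$ and $(3i+3,1)$. Then $k=\varphi$, and the cover
becomes the upper half-plane. Let $X_i^{(j,k)}=t^kx^m$, where $m$ has
coordinates $(j,k)$ on $C_i$.

The function on the ray between $C_i$ and $C_{i+1}$ is $(1+X)f$, where
$X=tx^{v_{i+2}}$ and $f\equiv1\bmod t$ is a series in $X^{-1}$. A
monomial crossing this ray is multiplied by the power
$a=(3i+3)k-j$ of this function. We have
\begin{equation}
\label{Eqn: mutation}
X_i^{(j,k)}(1+X)^a=t^aX_{i+1}^{(j,k)}(1+X^{-1})^a.
\end{equation}
Now identify
\[
X_i^{(j,k)}=t^{\psi_i(j,k)}\xi^jw^k,\qquad
\psi_i(j,k)=(i+\tfrac12)j-\tfrac32i(i+1)k.
\]
Since $\psi_i-\psi_{i+1}=a$, the factor $t^a$ in \eqref{Eqn: mutation}
disappears. Every wall function is now a power series in $w^{-1}$ with
constant term $1$.

Put $d=9$ and $q=t^3$, so that $e_\gamma=t^{j^2/6k}\xi^jw^k$. The
identity
\[
\psi_{i+1}(j+3k,k)-\psi_i(j,k)=\frac{(j+3k)^2-j^2}{6k}
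\]
shows that the rotation of order three of $B$ acts by
$e_{(j,k)}\mapsto e_{(j+3k,k)}$. So the deck transformation acts by
$T^*$. We have obtained a periodic wall structure over the field $K$ of
Puiseux series in $q$. Let $\vartheta^B_\gamma$ be the multiple of
$\vartheta^B_p$ with initial monomial $e_\gamma$, where $\gamma$ lifts
$p$.
\end{construction}

\begin{proposition}
\label{Prop: Comparison}
There is $\lambda\in K^\times$ with the following property. After
rescaling $w$ by $\lambda$, and hence $\vartheta^B_{(j,k)}$ by
$\lambda^k$, the wall structure and theta functions of
Construction~\ref{Constr: Straight} converge for all $\tau\in\HH$. They
are those of a marked pair $(\PP^2,E_\tau)$.
\end{proposition}

\begin{proof}
Let $\shO_K$ be the ring of series $\sum a_{n,j}q^n\xi^j$ such that the
$n$ have bounded denominators and, for every constant $C$, the function
$n-C|j|$ is bounded below on the support. Let $\shO^c\subseteq\shO_K$
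and $K^c\subseteq K$ be the subrings of series converging absolutely
for all $\tau\in\HH$ and $\xi\in\CC^\times$. The formulas in
Lemma~\ref{Lem: Linear} preserve $\shO_K$ and $\shO^c$.

The theta functions generate the unit ideal of $\shO^c$. To see this,
put $\theta(x)=\prod_{n\ge0}(1-q^nx)(1-q^{n+1}/x)$ and use the
classical expansion
\[
\frac{2\prod_{n\ge1}(1-q^{2n})^2}{\theta(x)\theta(-x)}
=\sum_{n\in\ZZ}(-1)^nq^{n^2+n}
\Big(\frac1{1-q^nx}+\frac1{1+q^nx}\Big).
\]
Clearing denominators shows that $\theta(\pm q^{1/2}\xi)$ generate the
unit ideal, and $w^2\theta(\pm q^{1/2}\xi)^{18}$ lie in the theta ring.
So Lemma~\ref{Lem: Charts} and Proposition~\ref{Prop: Sharp} hold over
both $\shO^c$ and $\shO_K$.

Let $\iota_s$ be the expansion by broken lines ending at slope $s$. For
a point of $C_i$, its coefficients are Laurent series in $\xi$
converging $t$-adically on the circle $|\xi|=|t|^{-i-1/2}$. By
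consistency the $\iota_s$ are related by wall crossing. Modulo a power
of $w^{-1}$, wall crossing has Laurent polynomial coefficients. So the
coefficients of each $\iota_s$ converge on all these circles and lie in
$\shO_K$. Every bend lowers the weight, so
$\iota_s(\vartheta^B_\gamma)$ has leading term $\Theta_\gamma$. Thus
the generic fibre is marked, and the $\iota_s$ are a realization.

Suppose a broken line ends with exponent $\gamma'$ at a slope close to
that of $\gamma'$. Traced backwards, it stays at such slopes and meets
no wall of small height. Hence it does not bend. Also, no broken line
ends with exponent $0$. So the $\vartheta^B_\gamma$ are the theta
functions of this marked pair over $K$.

Finally, $E$ is the Tate curve, and $\PP^2$ is determined by the cube
root $\shO(1)|_E$ of $N$. Each cube root is a torsion translate of the
bundle with sections $\sum_{j\equiv a\,(3)}q^{j^2/6}\xi^j$. Hence the
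pair is defined over $K^c$, with smooth specialization at every $\tau$.
The marking is also defined over $K^c$, up to an automorphism of the
theta ring that is trivial on $E$. Such an automorphism is a rescaling
of $w$. The proposition follows from existence over $\shO^c$ and
uniqueness over $\shO_K$.
\end{proof}

%===========================================================
\section{The heat equation}
\label{Sect: Heat}

\subsection{Gaussians}
\label{Subsect: Gaussians}

Let $\shW$ be the ring of series $\sum_{k\le k_0}a_k(s,\xi)w^k$, with
$a_k$ holomorphic on $\CC\times\CC^\times$, that are invariant under
\begin{equation}
\label{Eqn: deck}
(s,z,y)\longmapsto(s-d,\ T(z,y)).
\end{equation}
The derivations $\partial_s$, $\partial_y$ and $Z$ preserve $\shW$. We
have $[Z,\partial_s]=\partial_y$, and $\partial_y$ commutes with the
other two. For $a\in\shW$ the coefficient $\CT(a)$ of $\xi^0w^0$ has
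period $d$ in $s$. Define
\[
\int a=\int_0^d\CT(a)\,\mathrm ds.
\]
This integral vanishes on the images of $\partial_s$, $\partial_y$ and
$Z$. Recall that $\shK_\eps\subseteq\shW$ consists of the series with
only negative weights that are annihilated by $Z$.

Put
\[
K_k(s)=\sqrt{-ik/\eps}\;\ee\Big(\frac{ks^2}{2\eps}\Big),\qquad
\Phi_\gamma=\sum_{j'\equiv j\ (dk)}e_{-(j',k)}\,K_k(s-j'/k),
\]
with the principal square root. Then $\int_\RR K_k\,\mathrm ds=1$ and
$-4\pi ik\,\partial_\eps K_k=\partial_s^2K_k$. So $\Phi_\gamma$ solves
$2\Phi_{\eps y}=\Phi_{ss}$. The notation $\eps\to0$ always means that
$\sigma\to-i\infty$ along a vertical line. In this limit
$\int_\RR|K_k|$ stays bounded, and $\Phi_\gamma\to\delta_\gamma$ as
distributions in real $s$.

\begin{lemma}
\label{Lem: Kernel}
The $\Phi_{(j,k)}$ with $j\in\ZZ/dk\ZZ$ form a basis of $\shK_\eps$ in
weight $-k$. We have
$\Phi_{\gamma_1}\Phi_{\gamma_2}
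=\sum_\gamma\Psi^\gamma_{\gamma_1\gamma_2}\Phi_\gamma$, where
$k=k_1+k_2$ and
\[
\Psi^\gamma_{\gamma_1\gamma_2}=\sqrt{\frac{-ik_1k_2}{k\eps}}\;
\sum\ee\Big(-\frac{\sigma(j'_1k_2-j'_2k_1)^2}{2dkk_1k_2}\Big).
\]
The sum is over $j'_a\equiv j_a\bmod dk_a$ with $j'_1+j'_2=j$.
\end{lemma}

\begin{proof}
The kernel of $Z$ consists of the functions of $\zeta=z+s/\eps$ and
$\eta=y-s^2/2\eps$. On these variables \eqref{Eqn: deck} acts as $T$
does, with $\sigma$ in place of $\tau$. Expanding the square gives
\[
e_{-\gamma}K_k(s-j/k)=\sqrt{-ik/\eps}\;
\ee\Big(-\frac{\sigma j^2}{2dk}-j\zeta-k\eta\Big).
\]
Since $\operatorname{Im}\sigma<0$, Fourier expansion in $\zeta$ proves
the first statement. The second follows from
$j_1^2/k_1+j_2^2/k_2-(j_1+j_2)^2/k=(j_1k_2-j_2k_1)^2/kk_1k_2$.
\end{proof}

Write $h=\sum\hat c_\gamma(\eps)\Phi_\gamma$ and
$\phi=\sum b_\gamma(\eps)\Phi_\gamma$. Equations \eqref{Eqn: dKP} and
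\eqref{Eqn: heat} become
\begin{equation}
\label{Eqn: ODE}
\frac{\mathrm d\hat c_\gamma}{\mathrm d\eps}
=\frac{\pi ik}2\sum\Psi^\gamma_{\gamma_1\gamma_2}
\hat c_{\gamma_1}\hat c_{\gamma_2},\qquad
\frac{\mathrm db_\gamma}{\mathrm d\eps}
=\pi ik\sum\Psi^\gamma_{\gamma_1\gamma_2}\hat c_{\gamma_1}b_{\gamma_2}.
\end{equation}
The right-hand sides involve only heights less than $k$. Moreover
$\Psi=O(|\eps|^{-1/2})$ is integrable at $\eps=0$. So both systems are
solved uniquely by successive integration, with initial values given
either at $\eps=0$ or at any other time. This proves parts (a) and (b)
of Theorem~\ref{Thm: Main}. It remains to relate the solutions to the
surface.

\subsection{Smoothing the walls}

\begin{definition}
A \emph{smoothing} at time $\eps$ consists of $h\in\shK_\eps$ and a
homomorphism $F:A\to\shW$ that lifts the marking for each $s$, such
that $VF=0$ for
\[
V=\partial_s+h_yZ.
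\]
\end{definition}

\begin{proposition}
\label{Prop: Smooth}
For each $\eps$ there is a unique smoothing $(h,F)$. Write
$h=\sum\hat c_\gamma\Phi_\gamma$. Then for all $\gamma$ and all
$f\in A$,
\[
\lim_{\eps\to0}\hat c_\gamma=c_\gamma,\qquad
\lim_{\eps\to0}\int F(f)\Phi_\gamma=\Lambda_\gamma(f).
\]
\end{proposition}

\begin{proof}
\emph{(Existence and uniqueness.)}
Given $h\in\shK_\eps$, put $\tilde y=y-\eps h$. Let $\tilde h$ be $h$
written in the coordinates $(s,z,\tilde y)$. By Lagrange inversion,
\begin{equation}
\label{Eqn: Lagrange}
\tilde h=\sum_{n\ge1}\frac{\eps^{n-1}}{n!}\,
\partial_y^{n-1}(h^n)\Big|_{y=\tilde y}.
\end{equation}
Using $Zh=0$ we find $Vs=1-\eps h_y$, $Vz=h_y$ and $V\tilde y=-h_z$.
Hence in the new coordinates
\[
V=(1-\eps h_y)\big(\partial_s-\{\tilde h,\cdot\}\big).
\]
So $F$ amounts to a family of lifts $\tilde\iota_s$ with
$\partial_s\tilde\iota_s=\{\tilde h,\tilde\iota_s\}$ and
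$\tilde\iota_{s+d}=T^*\tilde\iota_s$.

Let $M^\eps(\hat c)\in G$ be the transport of this differential
equation from $s_0$ to $s_0+d$. We must solve \eqref{Eqn: conjugacy}
with $M^\eps(\hat c)$ in place of $M(c)$. In weight $-k$ we obtain
\eqref{Eqn: order k}, with $m_k$ replaced by
\[
m_k^\eps(\hat c)=\sum_{j\in\ZZ/dk\ZZ}\hat c_{(j,k)}
\int_{s_0}^{s_0+d}\Phi_{(j,k)}\,\mathrm ds.
\]
Because $K_k$ has integral one,
$\ell_\gamma(m_k^\eps(\hat c))=\hat c_\gamma$. So there is a unique
solution, as before.

\smallskip\noindent
\emph{(The limit.)}
We use locally uniform convergence in $\xi$, which also controls
derivatives in $z$. Assume that $\hat c_\gamma$ and $g_l$ tend to their
values in Proposition~\ref{Prop: Sharp} for heights and indices $l$
less than $k$. On $[s_0,s_0+d]$ the corresponding terms of $h$ are
bounded in $L^1$ and are $O(|\eps|^{-1/2})$ in the supremum norm.
Therefore, in weights down to $-k$, the terms with $n\ge2$ in
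\eqref{Eqn: Lagrange} tend to zero in $L^1$.

Up to an error tending to zero in $L^1$, the part of $\tilde h$ of
weights greater than $-k$ is thus a finite sum of terms
$c_\gamma e_{-\gamma}K_l(s-j/l)$, with $\gamma=(j,l)$. Each
concentrates at its slope, and terms of equal slope Poisson commute.
Modulo $w^{-k-1}$ the transport is a finite sum of iterated integrals.
It follows that the term $b_k$ in \eqref{Eqn: order k} tends to its
value for the ordered product of wall crossings. Also
$m_k^\eps\to m_k$. By the continuity in Lemma~\ref{Lem: Linear}, the
induction proceeds to height $k$.

Now fix $f$, and choose the representative of $\gamma$ with slope
$r\in(s_0,s_0+d)$. Work modulo a sufficiently high power of $w^{-1}$,
and choose a small interval $[s_1,s_2]$ around $r$ with irrational
endpoints. By the same description of the transport,
\[
\tilde\iota_s=\exp\{a(s),\cdot\}\,\iota_{s_1}+o(1)
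\]
uniformly on this interval, where $a(s)$ is a bounded combination of
monomials of slope $r$. Such an automorphism does not change the
coefficient of $e_\gamma$. Moreover $\tilde y-y=O(|\eps|^{1/2})$. So
the coefficient of $e_\gamma$ in $F(f)$ is $\Lambda_\gamma(f)+o(1)$ on
this interval. Elsewhere on $[s_0,s_0+d]$ the coefficients of $F(f)$
are bounded and $\Phi_\gamma$ tends to zero uniformly. This gives the
second limit.
\end{proof}

\subsection{The Lax pair and the Main Theorem}

For a holomorphic family $h(\eps)\in\shK_\eps$ put
\[
D=\partial_\eps+\tfrac12(h\partial_y+h_sZ).
\]

\begin{lemma}
\label{Lem: Lax}
We have
$[D,V]=-h_yV+\frac12\big(2h_{\eps y}+(hh_y)_y-h_{ss}\big)Z$.
\end{lemma}

\begin{proof}
We use $Zh=Zh_y=0$, $Zh_s=h_y$ and $[\partial_\eps,Z]=-\partial_s$.
These give
\begin{align*}
[\partial_\eps,V]&=h_{\eps y}Z-h_y\partial_s
=(h_{\eps y}+h_y^2)Z-h_yV,\\
[h\partial_y,V]&=hh_{yy}Z-h_s\partial_y,\\
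[h_sZ,V]&=h_s\partial_y-(h_{ss}+h_y^2)Z.
\end{align*}
Add half of the last two lines to the first.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm: Main}\,(c)]
Start with the smoothing at some time $\eps_0$. Extend $h$ to a
solution of \eqref{Eqn: dKP} by \eqref{Eqn: ODE}. Then extend $F$ by
solving $DF=0$. This is possible by successive integration, since $h$
has negative weights. As $D$ is a derivation, $F$ remains a
homomorphism, and its leading terms do not change.
Lemma~\ref{Lem: Lax} gives $D(VF)=-h_yVF$, so $VF=0$ at all times.

Thus $(h,F)$ is the smoothing at every time. By
Proposition~\ref{Prop: Smooth}, $h$ is the solution from part~(a), and
$F$ is unique.

Let $\phi(\eps)\in\shK_\eps$ solve \eqref{Eqn: heat}, and put $u=F(f)$
for some $f\in A$. We claim that $\int u\phi$ is constant. From $Du=0$
and integration by parts,
\[
2\int u_\eps\phi=-\int(hu_y+h_sZu)\phi
=\int u\big((h\phi)_y+h_y\phi\big).
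\]
Put $\psi=\partial_y^{-1}\phi\in\shK_\eps$. Then
$V^2\psi=\psi_{ss}+h_y\phi$, so \eqref{Eqn: heat} says
\[
2\phi_\eps=V^2\psi-h_y\phi-(h\phi)_y.
\]
Since $Vu=0$ and $Zh_y=0$, the product $uV^2\psi$ equals
$\partial_s(uV\psi)+Z(h_yuV\psi)$ and has integral zero. Adding the two
formulas proves the claim.

For $\phi=\phi_\gamma$ the integral $\int u\phi$ is a finite sum
$\sum b_{\gamma'}\int u\Phi_{\gamma'}$. By
Proposition~\ref{Prop: Smooth} it tends to $\Lambda_\gamma(f)$ as
$\eps\to0$. Hence $\int F(f)\phi_\gamma=\Lambda_\gamma(f)$ at all
times.
\end{proof}

%===========================================================
\section{Dependence on the modulus}
\label{Sect: Modulus}

\subsection{A cross ratio of structure constants}

We return to Construction~\ref{Constr: Straight}. All exponents in wall
functions lie in the lattice generated by the $v_i$. So the walls with
a term of weight $-1$ have slopes $n\in3\ZZ$. By rotational symmetry
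their functions are $1+\kappa e_{-(n,1)}+O(w^{-2})$, with the same
$\kappa\in1+t\CC[[t]]$ for all $n$. Let $\alpha_a^r$ be the coefficient
of $\vartheta^B_{(r,1)}$ in $(\vartheta^B_{(a,1)})^2$.

\begin{lemma}
\label{Lem: Kronecker}
For $a,r\in3\ZZ$,
\[
\alpha_a^r=2\kappa\sum_{\substack{m>r>m'\\ m\equiv m'\equiv a\ (9)}}
\min(m-r,\,r-m')\;q^{(m-r)(r-m')/9}.
\]
\end{lemma}

\begin{proof}
Take $s$ slightly larger than $r$. Counting broken lines with at most
one bend gives
\[
\iota_s(\vartheta^B_{(a,1)})=\sum_{m\equiv a\,(9)}e_{(m,1)}
\Big(1+\kappa\sum_n|m-n|\,e_{-(n,1)}\Big)+O(w^{-1}),
\]
where $n\in3\ZZ$ lies between $m$ and $s$. The number $\alpha_a^r$ is
the coefficient of $e_{(r,1)}$ in the square. Its terms are
\[
2\kappa|m-n|\,q^{(m^2+m'^2-n^2-r^2)/18},\qquad m+m'-n=r.
\]
Here $|m-n|=|m'-r|$, and the exponent equals $(m-r)(r-m')/9$. The
condition on $n$ says that $m$ and $m'$ lie on opposite sides of $r$
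and that $m$ is the farther one. In case of a tie it requires $m<r$.
So each unordered pair occurs once.
\end{proof}

Define
\[
\chi=\frac{\alpha_0^0\,\alpha_3^3}{\alpha_0^3\,\alpha_3^0}.
\]
The four entries are structure constants for products of sections of
degree one. The ratio is invariant under rescaling all theta functions
of degrees one and two. Lemma~\ref{Lem: Kronecker} gives
$\alpha_3^3=\alpha_0^0$ and $\alpha_3^0=\alpha_0^3=\alpha_0^6$, as well
as
\[
\alpha_0^0=18\kappa L_1(q^9),\qquad
\alpha_0^0+\alpha_0^3+\alpha_0^6=6\kappa L_3(q).
\]
This proves the formula for $\chi$ in
Theorem~\ref{Thm: Transcendence}.

\subsection{Class numbers}

Let $H(n)$ be the Hurwitz class number, with $H(0)=-1/12$. For $i=0,1$
put
\[
\shH_i(\tau)=\sum_{n\equiv-i\ (4)}H(n)q^{n/4},\qquad
\theta_{M,i}(\tau)=\sum_{M\mid n,\ n\equiv i\ (2)}q^{n^2/4}.
\]
We use two known results. The first is that
\begin{equation}
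\label{Eqn: Mertens}
L_M(q)+\theta_{M,0}\shH_0+\theta_{M,1}\shH_1
\end{equation}
is a quasimodular form of weight two for a congruence subgroup. For
$M=1$ this is the Kronecker--Hurwitz relation. The general case is due
to Mertens \cite{Me}; see \cite{KP}, Lemma~3.3. The second is Zagier's
theorem (\cite{HZ}, Chapter~2). It says that, for a constant $C\ne0$,
the functions
\[
\shH_i(\tau)+C\int_{-\bar\tau}^{i\infty}
\theta_{1,i}(u)\,(u+\tau)^{-3/2}\,\mathrm du
\]
transform with weight $3/2$ under a congruence subgroup.

\begin{proposition}
\label{Prop: Independence}
The functions $\shH_0(\tau)$, $\shH_1(\tau)$, $\shH_0(9\tau)$,
$\shH_1(9\tau)$ and all their derivatives are algebraically independent
over $\CC$.
\end{proposition}

\begin{proof}
Call these functions $f_1,\ldots,f_4$. Let $g_1,\ldots,g_4$ be
$\theta_{1,0}(\tau)$, $\theta_{1,1}(\tau)$, $\theta_{1,0}(9\tau)$,
$\theta_{1,1}(9\tau)$. Take a sufficiently divisible integer $N$ and
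put $x=1/N$. Zagier's theorem gives
\begin{equation}
\label{Eqn: cocycle}
(N\tau+1)^{-3/2}f_a\Big(\frac\tau{N\tau+1}\Big)=f_a(\tau)+p_a(\tau),
\quad
p_a(\tau)=C_a\int_x^{i\infty}\frac{g_a(u)\,\mathrm du}{(u+\tau)^{3/2}},
\end{equation}
with $C_a\ne0$.

\smallskip\noindent
\emph{Step 1. No non-trivial $\CC$-linear combination of derivatives of
the $p_a$ is algebraic over $\CC(\tau)$.}
Write $g_a=\sum_\nu g_{a,\nu}q^\nu$. Expressing $(u+\tau)^{-3/2}$ as a
Laplace integral, we find up to a non-zero constant
\[
p_a(\tau)=\int_0^\infty v^{1/2}R_a(v)\,\ee((\tau+x)v)\,\mathrm dv,
\qquad
R_a(v)=\sum_\nu\frac{g_{a,\nu}\,\ee(\nu x)}{v+\nu}.
\]
Suppose $\sum_aP_a(\partial_\tau)p_a$ is algebraic, with polynomials
$P_a$. Then it satisfies a linear differential equation with polynomial
coefficients. So does its inverse Laplace transform. Hence the
meromorphic function $\sum_aP_a(2\pi iv)R_a(v)$ has finitely many
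poles. At $v=-n^2/4$ with $3\nmid n$, only $R_1$ has a pole if $n$ is
even, and only $R_2$ if $n$ is odd. So $P_1=P_2=0$. The remaining poles
give $P_3=P_4=0$.

\smallskip\noindent
\emph{Step 2. Linear disjointness.}
Let $\mathcal B$ be the algebra generated by $(\tau+x)^{\pm1/2}$ and
the derivatives of the $p_a$. Its elements are holomorphic of
polynomial growth on $\operatorname{Re}\tau\ge1$. We claim that
$\mathcal B$ is linearly disjoint over $\CC$ from the convergent power
series in $q^{1/4}$. Otherwise there is a relation $\sum u_ib_i=0$,
with $0\ne b_i\in\mathcal B$ and power series $u_i$ of strictly
increasing orders. Then $b_1$ decays exponentially along
$1+i\RR_{>0}$. But for a non-zero holomorphic function of polynomial
growth on this half-plane, $\int\log|b_1(1+iv)|\,\mathrm dv/(1+v^2)$ is
finite. This is a contradiction.

\smallskip\noindent
\emph{Step 3.}
Fix $r$, and let $\mathbf f$ and $\mathbf p$ be the vectors of
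derivatives of order at most $r$ of the $f_a$ and the $p_a$. Let $I$ be
the ideal of polynomial relations of $\mathbf f$ over $\CC$, and let
$W$ be its zero set. Assume $I\ne0$.

Let $\Bbbk$ be an algebraic closure of the fraction field of
$\mathcal B$, and let $\Bbbk_0\subseteq\Bbbk$ be the algebraic closure
of $\CC(\tau)$. By Step~2 the locus of $\mathbf f+\mathbf p$ over
$\Bbbk$ is the irreducible variety $W+\mathbf p$. By
\eqref{Eqn: cocycle} its locus over $\Bbbk_0$ has dimension at most
$\dim W$. So the two loci agree, and $W+\mathbf p$ is defined over
$\Bbbk_0$.

Let $\partial$ be a derivation of $\Bbbk$ over $\Bbbk_0$. Applying it
to the coefficients of $P(\,\cdot-\mathbf p)$, for $P\in I$, shows that
the constant vector field $\partial\mathbf p$ preserves
$I\otimes\Bbbk$. The constant vector fields preserving $I$ form a
subspace defined over $\CC$. It is a proper subspace, since $I$ is
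neither zero nor the unit ideal. Choose a non-zero linear form $\ell$
over $\CC$ vanishing on it. Then $\partial\ell(\mathbf p)=0$ for all
$\partial$, so $\ell(\mathbf p)\in\Bbbk_0$. This contradicts Step~1.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm: Transcendence} for $\PP^2$]
Suppose $\chi$ is differentially algebraic in $t$, or equivalently in
$\tau$. Then so is $\mu=L_1(q^9)/L_3(q)$. Quasimodular forms and the
$\theta_{M,i}$ are differentially algebraic too. Substituting
\eqref{Eqn: Mertens} into $L_1(q^9)-\mu L_3(q)=0$ gives a non-trivial
affine relation among $f_1,\ldots,f_4$. Its coefficients lie in a
differential field of finite transcendence degree $e$ over $\CC$.
Differentiating $r$ times, we see that the derivatives of order at most
$r$ of the $f_a$ generate a field of transcendence degree at most
$3(r+1)+e$. For large $r$ this contradicts
Proposition~\ref{Prop: Independence}.
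\end{proof}

\subsection{K3 surfaces}

\begin{construction}
\label{Constr: K3}
\emph{(Doubling the triangle.)}
Cut each edge $\rho_i\cap B$ at its midpoint. Across the inner half,
keep the affine structure of the plane and the slab function $1+X$.
Across the outer half, use the affine structure of
Construction~\ref{Constr: Straight} and the function $1+X^{-1}$. By
\eqref{Eqn: mutation} this does not change the transport of monomials.
The result is a disc with three simple singularities and straight
boundary, as in \cite{CPS}.

Glue two copies $B_+$ and $B_-$ along their boundary, which we call the
equator. At each $v_i$ use the fan of $\PP^1\times\PP^1$. In the chart
at one end of an equatorial edge, the edge runs from $(0,0)$ to $(3,0)$
and the centres of $B_\pm$ are at $(0,\pm1)$. In the chart at the other
end, the vectors $(-3,\pm1)$ are opposite. So each equatorial edge
carries a positive $6$-fold singularity. We obtain an affine sphere
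with $24$ singularities, counted with multiplicity.

Assign the kink $t$ to the six edges $\rho_i$ and the kink $t'$ to the
equator. Choose trivial gluing data, and slab polynomials with simple
zeros on the equator. By \cite{GHS}, \S A.4, these data define a
polarized family over $\CC[[t,t']]$ with theta functions. Its generic
fibre is a smooth K3 surface.
\end{construction}

\begin{proof}[Proof of Theorem~\ref{Thm: Transcendence} for K3 surfaces]
The wall structure is built from the initial slabs by adding outgoing
rays at joints \cite{GS}. Consider a monomial that is defined at a
point of the equator and points into $B_-$. In the chambers of $B_+$ it
is divisible by $t'$. This applies to the monomials on any ray or
broken line that enters $B_+$ through the equator. So modulo $t'$ the
walls inside $B_+$ come only from its three singular points, and they
scatter only at its centre. By uniqueness in the Kontsevich--Soibelman
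lemma they are the walls of \S\ref{Subsect: P2}.

Structure constants count pairs of broken lines (\cite{GHS},
Theorem~3.24). Take two factors indexed by points of $B_+$, and the
coefficient at an interior point of $B_+$. Modulo $t'$ only broken
lines staying over $B_+$ contribute, so this coefficient reduces to the
one for $\PP^2$. Let $\tilde\chi$ be the cross ratio formed with the
same indices as $\chi$. It is regular along $t'=0$ and restricts to
$\chi$.

Suppose $\tilde\chi$ satisfies a non-trivial polynomial differential
equation in $t$, even one with coefficients in $\CC[[t']][t]$. Divide
it by the largest possible power of $t'$ and set $t'=0$. The result is
a non-trivial equation for $\chi$, which is impossible.
\end{proof}

We end with an obstruction that applies to every choice of basis.
Complete families of smooth K3 surfaces were studied in \cite{BKPS}.

\begin{proposition}
\label{Prop: Global}
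There is a smooth family $\pi:\mathcal X\to S$ of K3 surfaces, with a
relatively ample line bundle $\mathcal L$, such that
$\pi_*\mathcal L^n$ has a projectively flat connection for only
finitely many $n>0$.
\end{proposition}

\begin{proof}
Embed $\Gamma=\langle4\rangle^{\oplus2}\oplus\langle-12\rangle^{\oplus2}$
primitively in the K3 lattice, and put $P=\Gamma^\perp$. Choose a
primitive $l\in P$ with $l^2>0$ that is orthogonal to no non-zero
$v\in P^\vee$ with $v^2\ge-2$. This excludes a locally finite set of
hyperplanes in the positive cone. Let $r\perp l$ be a root, with
components $r_P$ and $r_\Gamma$. Since $\Gamma$ contains no roots,
$r_P\ne0$. So $r_P^2<-2$ and $r_\Gamma^2>0$. Hence $r$ is not
orthogonal to any period in $\Gamma_\CC$.

The lattice $\Gamma$ is anisotropic, so a neat arithmetic quotient $S$
of its period domain is a compact surface. By the Torelli theorem and
surjectivity of the period map, a suitable such $S$ carries a smooth
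polarized family. Its Hodge class $\lambda$ is ample.

By Grothendieck--Riemann--Roch, the class
$\Delta(n)=2\ch_0\ch_2-\ch_1^2$ of $R\pi_*\mathcal L^n$ is polynomial
in $n$. For $n>0$ it is $\ch_2$ of the endomorphism bundle of
$\pi_*\mathcal L^n$, and so it vanishes if $\pi_*\mathcal L^n$ is
projectively flat. But $\ch(R\pi_*\shO)=1+e^{-\lambda}$ gives
$\Delta(0)=\lambda^2\ne0$.
\end{proof}

%===========================================================
\end{document}
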